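# Weak convergence rate of stepping stone and voter models to Wright–Fisher SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stochastic heat equation on the circle with space-time white noise and a square-root diffusion coefficient, such as the Wright–Fisher one. We prove that its approximation by the stepping stone model of mesh $h$ has a weak error of order $h^2$, up to logarithmic factors. We then treat the biased voter model with $M$ individuals per deme. Its distance from the usual scaling limit is of order $1/M$, and an explicit correction of the two parameters of the equation raises the order to two. The proofs rely on estimates for the Kolmogorov equation which are uniform in the mesh, and on an interpolation between lattices with unequal masses.

**Keywords:** stochastic heat equation; Wright–Fisher noise; stepping stone model; voter model; weak convergence rate; degenerate parabolic problems.

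## 1 Introduction

The stochastic FKPP equation
$$\partial_tu=\tfrac12\partial_x^2u+\beta u(1-u)+\sqrt{\gamma u(1-u)}\,\dot W$$
is the basic continuum model for the frequency of a gene in a one-dimensional habitat. It arises as the scaling limit of the stepping stone model [16, 20] and of biased voter models, as proved by Mueller and Tribe [18] and by Durrett and Fan [7]. Many extensions are available, see [9, 11, 12, 13]. These theorems are obtained by tightness and identification of the limit, and to our knowledge none of them comes with a rate. This paper determines that rate.

The stepping stone model is also the standard finite difference scheme for the equation, so let us recall what is known from numerical analysis. When the diffusion coefficient is Lipschitz continuous, finite differences have strong order $1/2$ in space, and this cannot be improved [14, 6]. For smooth coefficients, weak orders arbitrarily close to twice the strong ones, that is $1$ in space and $1/2$ in time, have been reached for spectral and Euler-type methods [5, 3]. Schemes preserving a bounded interval are studied in [24], and the spatial order barrier for additive noise is overcome in [2].

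These results do not apply to a square-root coefficient. Such a coefficient lies below the Hölder threshold $3/4$ of the pathwise uniqueness theorem of [19], so the derivatives of the stochastic flow are not at our disposal. The recent works on this regime [15, 17, 25] concern well-posedness.

We prove that the weak order is two, up to logarithms, for every smooth variance function vanishing at $0$ and $1$ and every smooth inward drift (Theorem 2.1). This is twice the spatial weak order just recalled for smooth coefficients. For the voter model of [7] on the circle we find the first order correction exactly, and we show that the remaining error is of second order (Theorem 2.2).

As in [23], we express the error through the Kolmogorov equation. The square root is handled by differentiating this equation: each derivative solves a problem of the same kind with an additional inward drift. This device goes back to Ethier [10] for Wright–Fisher diffusions. It was used by Alfonsi [1] for the CIR process, and by Briani, Caramellino and Terenzi [4] for the Heston model, in combination with the local moments of an approximating Markov chain. Here we need it uniformly in the number of sites.

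The second order comes from a different argument. We pass from mesh $h$ to mesh $2h$ by gradually removing the mass of every other site. The only term which could be of order $h$ is then the variation of the Green function on the diagonal. In dimension one this variation is of order $h^2$, a version of the classical exactness of the three-point Laplacian at the nodes.

Section 2 contains the statements. In Section 3 we study the Kolmogorov equation. Sections 4 and 5 deal with the stepping stone model and the voter model respectively, and the heat kernel estimates are proved in the Appendix.

## 2 Notations and main results

### 2.1 The equation

Let $\mathbb T=\mathbb R/\mathbb Z$, with distance $|x-y|$, and fix $T>0$. We consider
$$\partial_tu=\tfrac12\partial_x^2u+b(u)+\sqrt{a(u)}\,\dot W\qquad\text{on }[0,T]\times\mathbb T,\tag{2.1}$$
with initial condition $u_0$, where $\dot W$ is a space-time white noise. A *weak solution* is a continuous adapted $[0,1]$-valued field, defined on some filtered probability space, which satisfies (2.1) in the mild sense (see [20, 21]). No uniqueness result will be used.

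**Assumption $\mathcal H^1$.** $a,b\in C^\infty([0,1])$, $a\ge0$, $a(0)=a(1)=0$ and $b(0)\ge0\ge b(1)$.

**Assumption $\mathcal H^2$.** $u_0\in C^2(\mathbb T;[0,1])$ and $F(u)=f\big(\int ug_1,\dots,\int ug_d\big)$, with $f\in C^\infty(\mathbb R^d)$ and $g_i\in C^2(\mathbb T)$.

### 2.2 The stepping stone model

For $h=1/n$, $n\ge3$, we set $\mathcal X=h\mathbb Z/\mathbb Z$ and
$$\nabla\varphi(x)=\varphi(x+h)-\varphi(x),\qquad\nabla^2\varphi(x)=\varphi(x+h)-2\varphi(x)+\varphi(x-h).$$
The stepping stone model starts from $u_0|_{\mathcal X}$ and solves
$$du^h_t(x)=\Big(\frac{\nabla^2u^h_t(x)}{2h^2}+b(u^h_t(x))\Big)dt+\sqrt{\frac{a(u_t^h(x))}{h}}\,dB^x_t,\qquad x\in\mathcal X,\tag{2.2}$$
with independent Brownian motions $B^x$. This system has a unique solution in $[0,1]^{\mathcal X}$ [22]. We denote by $F_h$ the functional $F$ with $\int$ replaced by $h\sum_{\mathcal X}$.

**Theorem 2.1.** *Under $\mathcal H^1$ and $\mathcal H^2$, every weak solution $u$ of (2.1) satisfies*
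$$\big|\mathbb E[F_h(u^h_T)]-\mathbb E[F(u_T)]\big|\le Ch^2|\log h|^p.$$
*Here $p$ is an absolute constant, and $C$ depends only on $T$, $u_0$, $F$ and a bound for the $C^4$ norms of $a$ and $b$.*

The exponent $2$ is optimal. Indeed, for $b=0$, $u_0(x)=\frac12(1+\cos2\pi x)$ and $F(u)=\int u(x)\cos(2\pi x)dx$, the two expectations are $\frac14e^{-T(1-\cos2\pi h)/h^2}$ and $\frac14e^{-2\pi^2T}$. We do not know whether the logarithm can be removed.

### 2.3 The biased voter model

Fix $\beta\ge0$ and place $M\ge2$ individuals, of type $0$ or $1$, at each site of $\mathcal X$. At rate $h^{-2}$, each individual copies the type of an individual chosen uniformly in the two neighbouring sites. At rate $\beta$ it makes the same choice, but copies only type $1$. Initially the types are independent, and an individual at $x$ has type $1$ with probability $u_0(x)$. Let $\xi_t(x)$ be the fraction of type $1$ at $x$. We set $\phi(u)=u(1-u)$ and
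$$\gamma_M=\frac2{h(M-1)},\qquad\beta_M=\frac{\beta M}{M-1}.$$

**Theorem 2.2.** *Assume $\mathcal H^2$ and $h(M-1)\ge c_0>0$. Let $u$ be a weak solution of (2.1) with $a=\gamma_M\phi$ and $b=\beta_M\phi$. Then*
$$\big|\mathbb E[F_h(\xi_T)]-\mathbb E[F(u_T)]\big|\le Ch^2|\log h|^p,$$
*where $p$ is absolute and $C$ depends only on $T,u_0,F,\beta,c_0$.*

In the scaling of [7], $\gamma=2/(hM)$ is fixed and the limit equation has coefficients $a=\gamma\phi$, $b=\beta\phi$.

**Corollary 2.3.** *If $u$ solves this limit equation, then $|\mathbb E[F_h(\xi_T)]-\mathbb E[F(u_T)]|\le C/M$. The order $1/M$ cannot be improved.*

## 3 Regularity of the Kolmogorov equation

### 3.1 Lattices with unequal masses

For $\theta\in(0,1]$ we give the site $x$ the mass $m_x=(2-\theta)h$ if $x/h$ is even, and $m_x=\theta h$ if $x/h$ is odd. When $\theta<1$ we assume that $n$ is even. We set
$$\langle\varphi,\psi\rangle=\sum_xm_x\varphi(x)\psi(x),\qquad\delta(x,y)=\frac{\mathbf 1_{x=y}}{m_x},\qquad A\varphi(x)=\frac{\nabla^2\varphi(x)}{2hm_x}.$$
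The bracket is also used for functions of two sites. The semigroup $G_t=e^{tA}$ has a symmetric kernel, $G_t\varphi(x)=\langle G_t(x,\cdot),\varphi\rangle$, and we write $\dot G_t=\partial_tG_t$. Differences of kernels always act on the first variable.

The theorems are trivial for $h$ bounded below, so we take $h$ small. Constants $C$ have the dependence stated in the theorems; in particular they do not depend on $h$ or $\theta$. With $\Lambda=\log\frac1{\theta h}$, the notations $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le C\Lambda^pY$ for an absolute $p$. We define
$$r(t)=\sqrt t+h,\qquad\kappa(t)=\frac1{r(t)}+\frac{e^{-t/(\theta h^2)}}{\theta h},\qquad|\varphi|_{x,t}=\Big\langle|\varphi|,\,1+\frac{|x-\cdot|}{r(t)}\Big\rangle .$$
The following relations will be used repeatedly:
$$r\kappa\ge1,\qquad\int_0^t\kappa\le2r(t),\qquad\int_0^T\frac\kappa r\le C\Lambda.\tag{3.1}$$

**Lemma 3.1.** *Let $0<t\le2T$, $r=r(t)$, $j\in\{0,1,2\}$ and $k\in\{0,1\}$.*

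1. *$\langle G_t(x,\cdot),e^{|x-\cdot|/r}\rangle\le C$ and $0\le G_t(x,y)-e^{-t/(hm_x)}\delta(x,y)\le C/r$.*
2. *$|\nabla^jG_t(x,y)|\le C(h/r)^j\kappa(t)$ and $|\nabla^j\partial_t^kG_t(x,\cdot)|_{x,t}\lesssim(h/r)^jt^{-k}$.*
3. *For $t\le T$, the functions $x\mapsto\int_0^tG_{2s}(x,x)ds$ and $x\mapsto tG_{2t}(x,x)$ have second differences $O(h^2\kappa(t))$.*

The proof is given in the Appendix. By the discrete Leibniz rule, point 2 also yields
$$\big|\nabla^j\big(G_t(x,\cdot)^2\big)\big|_{x,t}\lesssim(h/r)^j\kappa(t).\tag{3.2}$$

Until Section 4.4, $u_t$ denotes the solution of
$$du_t(x)=\big(Au_t(x)+b(u_t(x))\big)dt+\sqrt{a(u_t(x))/m_x}\,dB_t^x,$$
which is (2.2) when $\theta=1$. Accordingly, $F(u)=f(\langle u,g_1\rangle,\dots,\langle u,g_d\rangle)$. We assume
$$|Au_0|+|g_i|+|Ag_i|\le C.\tag{3.3}$$
For $\varphi=u_0$ or $\varphi=g_i$ we have $\nabla^2G_t\varphi=2hm_xG_tA\varphi$ and $\sum_x\nabla G_t\varphi=0$. Hence $|\nabla^jG_t\varphi|\le Ch^j$ for $j=1,2$.

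With $D_x=m_x^{-1}\partial/\partial u(x)$, the generator is
$$\mathcal L=\sum_xm_x\Big[\big(Au(x)+b(u(x))\big)D_x+\tfrac12a(u(x))D_x^2\Big],$$
and we denote by $P_t$ its semigroup. We temporarily assume that
$$a>0\ \text{ on }(0,1),\qquad a'(0)>0>a'(1).\tag{3.4}$$
Then $\mathcal L$ is a generalized Kimura operator on the cube $[0,1]^{\mathcal X}$. By [8, Chapter 10], for every $\Phi$ smooth on the closed cube, $(t,u)\mapsto P_t\Phi(u)$ is smooth up to the boundary and solves $\partial_tP_t\Phi=\mathcal LP_t\Phi$. Only this qualitative fact is taken from [8], and no constant below depends on (3.4).

### 3.2 Estimates on the derivatives

We write $\|\cdot\|$ for the supremum norm on the cube and
$$[\Phi]=\|\Phi\|+\sum_xm_x\|D_x\Phi\|.$$
Note that $[\Phi\Psi]\le[\Phi][\Psi]$. We also set
$$U_t=P_{T-t}F,\qquad v_t(x)=D_xU_t,\qquad w_t(x,y)=D_xD_yU_t .$$
These are functions of $u$, evaluated at $u_t$ when they appear under an expectation. The symbol $W_t(x)$ stands for either $v_t(x)$ or $w_t(x,x)$.

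**Proposition 3.2.** *Let $t\le T$.*

1. *$\|D_xP_t\Phi\|\le C\,G_t(\|D_\cdot\Phi\|)(x)$. In particular, $[P_t\Phi]\le C[\Phi]$ and $\|D_xP_t\Phi\|\le C\kappa(t)[\Phi]$.*
2. *$|v_t|+|w_t|\le C$ and $D_zw_t(x,y)\lesssim1+h\,\delta(x,z)\mathbf 1_{x=y}$.*
3. *If $a$ and $b$ are quadratic, then $|D_{x_1}\cdots D_{x_k}U_t|\le C$ for $k\le4$.*

*Proof.* Set $B_x^{(l)}=b^{(l)}(u(x))+\frac12a^{(l)}(u(x))D_x$, $B_x=B_x^{(1)}$ and $\Phi^k=D_{x_1}\cdots D_{x_k}P_t\Phi$. The Leibniz rule gives
$$\partial_t\Phi^k=\Big(\mathcal L+\sum_{i}(A_{x_i}+B_{x_i})\Big)\Phi^k+\sum_{|J|\ge2}\delta_J\,B^{(|J|)}_{x_J}\Phi^{k-|J|+1}\big(x_J,(x_i)_{i\notin J}\big).\tag{3.5}$$
Here $J\subset\{1,\dots,k\}$, and $\delta_J$ equals $m_{x_J}^{1-|J|}$ if the $x_i$, $i\in J$, have a common value $x_J$, and $0$ otherwise. We rewrite (3.5) as $\partial_t\Phi^k=\mathcal L_k\Phi^k+c\,\Phi^k+q$, where
$$\mathcal L_k=\mathcal L+\sum_i\Big(A_{x_i}+\tfrac12a'(u(x_i))D_{x_i}\Big),\qquad|c|\le CV,\qquad V=1+\sum_{i<j}\delta(x_i,x_j),$$
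and $q$ involves only derivatives of order less than $k$.

Since $a'(0)\ge0\ge a'(1)$, the drift of $\mathcal L_k$ points into the cube, and $\mathcal L_k$ satisfies the maximum principle on $[0,1]^{\mathcal X}\times\mathcal X^k$. Therefore $|\Phi^k|\le H$ for every $H=H_t(x_1,\dots,x_k)$ such that
$$\partial_tH\ge\sum_iA_{x_i}H+\|c\|H+\|q\|,\qquad H_0\ge\|\Phi^k_0\|.\tag{3.6}$$
For $k=1$ we have $V=1$ and $q=0$, which proves point 1.

Now take $\Phi=F$, whose derivatives $D_{x_1}\cdots D_{x_k}F$ are bounded. Let $H'$ solve $\partial_tH'=\sum_iA_{x_i}H'+CV(H'+K)$ with $H'_0=K$. We have $G_s^{\otimes k}V\le C\kappa(s)$. By Duhamel's formula and (3.1), $\sup(H'+K)$ at most doubles on time intervals of a fixed small length, so $H'\le CK$. It follows that $\Phi^k$ is bounded as soon as $|q|\le CV$. This gives the bounds on $v$ and $w$. It also gives point 3, because $B^{(l)}=0$ for $l\ge3$ in the quadratic case.

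For $k=3$ in general, $|q|\le C_1(V+\delta_3)$ with $\delta_3=\delta_{\{1,2,3\}}$. Set $Z_t=\int_0^tG_s^{\otimes3}\delta_3\,ds$. By Lemma 3.1(1),
$$G_s^{\otimes3}\delta_3=\sum_\zeta m_\zeta\prod_{i=1}^3G_s(x_i,\zeta)\le e^{-3s/(hm_{x_1})}\delta_3+\frac C{r(s)}\sum_{i<j}G_{2s}(x_i,x_j).$$
Thus $Z\le C\Lambda+hm_{x_1}\delta_3$, and $VZ\le C\Lambda V+Ch\delta_3$. For $h$ small, $H=2C_1Z+H'$ with $K=C\Lambda$ satisfies (3.6). This concludes the proof. $\square$

We introduce
$$S_t(x)=B_xv_t(x),\qquad R_t(x)=B_x^{(2)}v_t(x),\qquad N_t(x,y)=(B_x+B_y)w_t(x,y).$$
Explicitly, $R_t(x)=b''(u(x))v_t(x)+\frac12a''(u(x))w_t(x,x)$. Proposition 3.2 gives
$$|S|+|R|\le C,\qquad N\lesssim1+h\delta,\qquad[W_t(x)]+[R_t(x)]\lesssim1,\qquad D_zP_\tau W_t(x)\lesssim r(\tau)\kappa(\tau).\tag{3.7}$$
Equation (3.5) for $k=1,2$ reads
$$(\partial_t+\mathcal L)v=-Av-S,\qquad(\partial_t+\mathcal L)w=-(A_x+A_y)w-\delta R-N.\tag{3.8}$$
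Hence, for $0\le\tau\le T-t$,
$$\begin{aligned}v_t&=G_\tau P_\tau v_{t+\tau}+\int_0^\tau G_\sigma P_\sigma S_{t+\sigma}\,d\sigma,\\ w_t&=G_\tau^{\otimes2}P_\tau w_{t+\tau}+\int_0^\tau G_\sigma^{\otimes2}P_\sigma(\delta R+N)_{t+\sigma}\,d\sigma.\end{aligned}\tag{3.9}$$

**Lemma 3.3.** *We have $|\nabla v_t|+|\nabla_xw_t|\lesssim h$ and $\nabla^2v_t\lesssim h^2$. Moreover,*
$$P_\tau W_{t+\tau}(z)=W_t(x)+O\big(r(\tau)+|x-z|\big).$$

*Proof.* Take $\tau=T-t$ in (3.9). The terminal terms are bounded combinations of the $G_\tau g_i$ and of their tensor products, so they satisfy the required bounds. By Lemma 3.1(2), the integrals contribute $\int(h/r)^j\lesssim h^j$ to $\nabla^jv$, and $\int(h/r)\kappa\lesssim h$ to $\nabla_xw$.

For general $\tau$, the integrals in (3.9) are $O(r(\tau))$. We have just seen that $v_{t+\tau}$ and $w_{t+\tau}$ are Lipschitz continuous in the sites. By Lemma 3.1(1), removing $G_\tau$ and moving from $x$ to $z$ then costs $O(r(\tau)+|x-z|)$. $\square$

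### 3.3 Weak estimates on the increments

Let $\psi$ be a smooth function on $[0,1]$. We apply Itô's formula to $\psi(Y_s)\Phi_s$, where $Y_s=G_{t-s}u_s(x)$ and $\Phi_s=P_{t-s}\Phi(u_s)$. For every starting point we get
$$\begin{aligned}\mathbb E[\psi(u_t(x))\Phi(u_t)]={}&\psi(G_tu_0(x))P_t\Phi(u_0)+\int_0^t\mathbb E\Big[\psi'(Y_s)\big\langle G_{t-s}(x,\cdot),\,b(u_s)\Phi_s+a(u_s)D\Phi_s\big\rangle\Big]ds\\&+\frac12\int_0^t\mathbb E\Big[\psi''(Y_s)\Phi_s\big\langle G_{t-s}(x,\cdot)^2,a(u_s)\big\rangle\Big]ds.\end{aligned}\tag{3.10}$$
Both integrands are bounded by $C\kappa(t-s)\|\psi\|_{C^2}[\Phi]$, so
$$\big\|P_t\big(\psi(u(x))\Phi\big)-\psi(G_tu(x))P_t\Phi\big\|\le Cr(t)\|\psi\|_{C^2}[\Phi].\tag{3.11}$$
When $\psi$ is the identity, we use $G_tu_0=u_0+\int_0^tG_{t-s}Au_0\,ds$ to write (3.10) as
$$\mathbb E\big[(u_t-u_0)(x)\Phi(u_t)\big]=\int_0^t\big\langle G_{t-s}(x,\cdot),\Gamma_s(\cdot,P_{t-s}\Phi)\big\rangle ds,\tag{3.12}$$
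where
$$\Gamma_s(z,\Phi)=\mathbb E\big[(Au_0(z)+b(u_s(z)))\Phi(u_s)+a(u_s(z))D_z\Phi(u_s)\big].$$

The increments of $u_t$ have size $\sqrt h$. The next lemma shows that they behave like those of a Lipschitz function when they are tested against a functional.

**Lemma 3.4.** *Let $t,\tau\le T$ and $r=r(\tau)$. In point 3 assume $t+\tau\le T$.*

1. *$\mathbb E[\Phi(u_t)\nabla^jG_\tau u_t(x)]\lesssim[\Phi]\,h^jr^{1-j}$ for $j=1,2$.*
2. *$\mathbb E\big[\Phi(u_t)\big(\psi(G_\tau u_t(z))-\psi(u_t(x))\big)\big]\lesssim\|\psi\|_{C^2}[\Phi]\,(r+|x-z|)$.*
3. *$\mathbb E\big[\Phi(u_t)\big(P_\tau R_{t+\tau}(z)-R_t(x)\big)(u_t)\big]\lesssim[\Phi]\,(r+|x-z|)$.*

*Proof.* Apply $\nabla^jG_\tau$ to (3.12). Since $|\Gamma_s(z,P_\sigma\Phi)|\le C\kappa(\sigma)[\Phi]$, we obtain the bound
$$[\Phi]\,h^j\Big(1+\int_0^T\frac{\kappa(\sigma)}{r(\tau+\sigma)^j}d\sigma\Big)\lesssim[\Phi]\,h^jr(\tau)^{1-j},$$
which is point 1.

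Summing point 1, with $\tau=0$ and $j=1$, over the edges between $x$ and $y$ gives $\mathbb E[\Phi(u_t)(u_t(y)-u_t(x))]\lesssim[\Phi]|x-y|$. Averaging in $y$ against $G_\tau(z,\cdot)$ proves point 2 when $\psi$ is the identity. The general case follows by absorbing in $\Phi$ the divided difference of $\psi$ at $(G_\tau u(z),u(x))$, whose norm $[\cdot]$ is at most $C\|\psi\|_{C^2}$.

Finally, $R$ is a sum of two terms of the form $\psi(u(x))W(x)$. By (3.11) and Lemma 3.3,
$$P_\tau\big(\psi(u(z))W_{t+\tau}(z)\big)=\psi(G_\tau u(z))W_t(x)+O(r+|x-z|).$$
Point 3 then follows from point 2, applied to $\Phi W_t(x)$. $\square$

## 4 Second order convergence of the stepping stone model

### 4.1 Differentiating with respect to the masses

Let $n$ be even, and let $u_0,g_i$ be independent of $\theta$ and satisfy (3.3) for all $\theta$. We set $\mathcal E(\theta)=\mathbb E^\theta[F^\theta(u_T)]$, where the superscripts display the dependence on $\theta$.

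**Proposition 4.1.** *The function $\mathcal E$ is differentiable on $(0,1]$, and $\mathcal E'(\theta)\lesssim h^2$.*

We first compute the derivative. By Itô's formula,
$$\mathcal E(\theta')-\mathcal E(\theta)=\mathbb E^{\theta'}\Big[(F^{\theta'}-F^\theta)(u_T)+\int_0^T(\mathcal L^{\theta'}-\mathcal L^\theta)U^\theta_t(u_t)\,dt\Big].$$
The same identity, written for arbitrary smooth terminal data, shows that the law of $u_t$ is continuous in $\theta$. Moreover,
$$\partial_{m_x}F=u(x)v_T(x),\qquad(\partial_{m_x}\mathcal L)U_t=-Au(x)\,v_t(x)-\tfrac12a(u(x))w_t(x,x).$$
Therefore
$$\mathcal E'(\theta)=-h\sum_x(-1)^{x/h}\big(Q_1(x)+Q_2(x)\big),\tag{4.1}$$
where
$$\begin{aligned}Q_1(x)&=\int_0^T\mathbb E\big[b(u_t(x))v_t(x)+\tfrac12a(u_t(x))w_t(x,x)\big]dt,\\ Q_2(x)&=\mathbb E[u_T(x)v_T(x)]-\int_0^T\mathbb E\big[(Au_t+b(u_t))(x)\,v_t(x)+a(u_t(x))w_t(x,x)\big]dt.\end{aligned}$$
The alternating sums are handled by the identity
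$$\sum_x(-1)^{x/h}\varphi\psi=-\frac14\sum_x(-1)^{x/h}\big(\varphi\nabla^2\psi+\psi\nabla^2\varphi\big),\tag{4.2}$$
which follows from a shift of the summation index.

In the next two lemmas $x$ is a fixed site. We let $y$ be a variable site, and all differences are taken in $y$ at $y=x$.

### 4.2 The local terms

**Lemma 4.2.** *For $\psi\in\{a,b\}$ and $t\le T$,*
$$\nabla^2\,\mathbb E\big[\psi(u_t(y))W_t(x)\big]\lesssim h^2\kappa(t),\qquad\nabla^2\,\mathbb E\big[\psi(u_t(x))W_t(y)\big]\lesssim h^2\kappa(T-t).$$

*Proof.* **Step 1: the first estimate.** We use (3.10) at the site $y$, with $\Phi=W_t(x)$. We write $\tau=t-s$, $r=r(\tau)$, $\kappa=\kappa(\tau)$ and $Y=G_\tau u_s$, so that $\nabla^jY\lesssim(h/r)^j$.

The first term of (3.10) has second difference $O(h^2)$. In the first integral, $b\Phi_s+aD\Phi_s\lesssim r\kappa$ by (3.7). Its integrand thus has second difference $O(h^2\kappa/r)$, and the integral of this bound is $O(h^2)$.

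The last integrand is $\langle G_\tau(y,\cdot)^2,\rho(y,\cdot)\rangle$, where
$$\rho(y,z)=\mathbb E\big[\psi''(Y(y))\,a(u_s(z))\,P_\tau\Phi(u_s)\big].$$
Set $\rho_0=\mathbb E[(\psi''a)(u_t(x))\Phi(u_t)]$, which does not depend on $\tau$, $y$ or $z$. We claim that
$$\rho(x,z)-\rho_0\lesssim r+|x-z|,\qquad\rho(x\pm h,z)-\rho(x,z)\lesssim h,\qquad\nabla^2\rho(x,z)\lesssim h^2/r.\tag{4.3}$$

By (3.11), $\rho_0=\mathbb E[(\psi''a)(Y(x))P_\tau\Phi(u_s)]+O(r)$. Lemma 3.4(2) allows us to replace $a(Y(x))$ by $a(u_s(z))$, and this gives the first bound. The second one follows from Lemma 3.4(1) with $j=1$, after taking a divided difference of $\psi''$. For the third, we write
$$\nabla^2\psi''(Y)(x)=\psi'''(Y(x))\nabla^2Y(x)+O\big(|\nabla Y(x)|^2+|\nabla Y(x-h)|^2\big).$$
The first term is covered by Lemma 3.4(1) with $j=2$. Since $[\nabla G_\tau u(x)]\lesssim h/r$, the same lemma with $j=1$ gives $\mathbb E|\nabla Y|^2\lesssim h^2/r$. This proves (4.3).

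By (3.2), (4.3) and the Leibniz rule,
$$\nabla^2\big\langle G_\tau(y,\cdot)^2,\rho(y,\cdot)-\rho_0\big\rangle\lesssim h^2\kappa/r,$$
whose integral is again $O(h^2)$. What remains is $\rho_0\int_0^tG_{2\tau}(y,y)d\tau$, and Lemma 3.1(3) applies.

**Step 2: the second estimate.** For $W=v$ it follows from Lemma 3.3. For $W_t(y)=w_t(y,y)$ we use (3.9) with $\tau=T-t$. The terminal term has second difference $O(h^2)$. As $N\lesssim1+h\delta$, the term containing $N$ contributes $\int(h/r)^2(1+h\kappa)\lesssim h^2$.

The term containing $R$ gives
$$\int_0^{T-t}\big\langle G_\sigma(y,\cdot)^2,\rho_\sigma\big\rangle d\sigma,\qquad\rho_\sigma(z)=\mathbb E\big[\psi(u_t(x))\,P_\sigma R_{t+\sigma}(z)(u_t)\big].$$
By Lemma 3.4(3), $\rho_\sigma(z)=\rho_0(x)+O(r(\sigma)+|x-z|)$. We conclude by (3.2) and Lemma 3.1(3), as in Step 1. $\square$

### 4.3 The migration term

**Lemma 4.3.** *$\nabla^2Q_2\lesssim h^2$.*

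*Proof.* **Step 1: a representation of $Q_2$.** Set $\bar v_t=P_{T-t}v_T$ and $\tilde v_t=v_t-\bar v_t$. Then
$$\bar v_t(y)=\sum_i\big(P_{T-t}\partial_if\big)\,g_i(y),$$
where $\partial_if$ is regarded as a functional of $u$. By (3.3) and Proposition 3.2(1), $A\bar v_t$ and $D_zA\bar v_t$ are bounded. By (3.8),
$$\tilde v_t=\int_0^{T-t}G_\sigma P_\sigma\tilde S_{t+\sigma}\,d\sigma,\qquad\tilde S=S+A\bar v.\tag{4.4}$$
Itô's formula for $u_t(y)\bar v_t(y)$ yields
$$Q_2(y)=u_0(y)\bar v_0(y)-\int_0^T\mathbb E\big[(Au_t+b(u_t))(y)\,\tilde v_t(y)+a(u_t(y))D_y\tilde v_t(y)\big]dt.$$
The first term has second difference $O(h^2)$. Applying $A$ to (3.12), we see that the integrand equals
$$\Gamma_t(y,\tilde v_t(y))+\int_0^t\big\langle\dot G_{t-s}(y,\cdot),\Gamma_s(\cdot,P_{t-s}\tilde v_t(y))\big\rangle ds.$$
We insert (4.4) and set $\Xi_{s,\tau}(z,z')=\Gamma_s(z,P_\tau\tilde S_{s+\tau}(z'))$. Then
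$$Q_2(y)=u_0(y)\bar v_0(y)-\int_0^Tds\int_0^{T-s}\langle K_\tau(y),\Xi_{s,\tau}\rangle\,d\tau,\tag{4.5}$$
where, abbreviating $G_\sigma=G_\sigma(y,\cdot)$,
$$\begin{aligned}K_\tau(y)&=G_0\otimes G_\tau+\int_0^\tau\dot G_\sigma\otimes G_{\tau-\sigma}\,d\sigma\\&=G_{\tau/2}\otimes G_{\tau/2}+\int_0^{\tau/2}\big(G_\sigma\otimes\dot G_{\tau-\sigma}+\dot G_{\tau-\sigma}\otimes G_\sigma\big)d\sigma.\end{aligned}$$
The second expression comes from an integration by parts on $[0,\tau/2]$. Together with Lemma 3.1(2), it gives
$$\Big\langle|\nabla^2K_\tau(x)|,\,1+\frac{|x-z|+|x-z'|}{r(\tau)}\Big\rangle\lesssim\frac{h^2}{r(\tau)^2}+\frac1\tau\int_0^{\tau/2}\frac{h^2\,d\sigma}{r(\sigma)^2}\lesssim\frac{h^2}{r(\tau)^2}.\tag{4.6}$$

**Step 2: the singular part of $\Xi$.** Fix $t$ and $z'$, and let
$$\Upsilon_\tau(z)=D_zP_\tau\tilde S_t(z')-G_\tau(z,z')P_\tau R_t(z').$$
We have $D_zS_t(z')=\delta(z,z')R_t(z')+B_{z'}w_t(z',z)$, so $\Upsilon_0(z)\lesssim1+h\delta(z,z')$. By (3.5) with $k=1$,
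$$(\partial_\tau-\mathcal L-A_z-B_z)\Upsilon_\tau=G_\tau(z,z')\,B_zP_\tau R_t(z')\lesssim\kappa(\tau)G_\tau(z,z').$$
The comparison argument (3.6) then gives
$$\Upsilon_\tau(z)\lesssim1+r(\tau)G_\tau(z,z')\lesssim r(\tau)\kappa(\tau).$$
Consequently,
$$\Xi_{s,\tau}(z,z')=G_\tau(z,z')\,\mathbb E\big[a(u_s(z))\,P_\tau R_{s+\tau}(z')(u_s)\big]+O\big(r(\tau)\kappa(\tau)\big).$$
By points 3 and 2 of Lemma 3.4, the expectation equals $\lambda_s+O(r(\tau)+|x-z|+|x-z'|)$, where $\lambda_s=\mathbb E[a(u_s(x))R_s(x)]$. Hence
$$\Xi_{s,\tau}(z,z')=\lambda_sG_\tau(z,z')+O\Big(\kappa(\tau)\big(r(\tau)+|x-z|+|x-z'|\big)\Big).$$

**Step 3: conclusion.** By (4.6), the remainder contributes $\int h^2\kappa/r\lesssim h^2$ to the second difference of (4.5). For the main term, the first expression of $K_\tau$ gives $\langle K_\tau(y),G_\tau\rangle=G_{2\tau}(y,y)+\tau\dot G_{2\tau}(y,y)$. Therefore
$$\int_0^{t}\langle K_\tau(y),G_\tau\rangle\,d\tau=\frac12\int_0^tG_{2\tau}(y,y)\,d\tau+\frac t2G_{2t}(y,y).$$
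By Lemma 3.1(3) the second difference of this function is $O(h^2\kappa(t))$. We take $t=T-s$ and integrate in $s$. $\square$

*Proof of Proposition 4.1.* We go back to (4.1). For $Q_1$ we apply (4.2) inside the expectation and use Lemma 4.2. For $Q_2$ we apply (4.2) with $\psi=1$ and use Lemma 4.3. Since there are $1/h$ sites and $\kappa$ is integrable, $\mathcal E'(\theta)\lesssim h^2$. $\square$

### 4.4 Proof of Theorem 2.1

Let $\mathcal E_h=\mathbb E[F_h(u_T^h)]$. In the first two steps we keep assumption (3.4).

**Step 1: comparison of two meshes.** We show that, for $n$ even,
$$|\mathcal E_h-\mathcal E_{2h}|\le Ch^2|\log h|^p.\tag{4.7}$$
At each odd site, replace $u_0$ and $g_i$ by the mean of their values at the two neighbours. The data change by at most $Ch^2$. Since $|v|\le C$, so does $\mathcal E_h$. The new data satisfy (3.3) for all $\theta$, because their second differences vanish at the odd sites. Thus $|\mathcal E(1)-\mathcal E_h|\le Ch^2$. Powers of $\log(1/\theta)$ are integrable on $(0,1]$, so by Proposition 4.1 it is enough to check that $\mathcal E(\theta)\to\mathcal E_{2h}$ as $\theta\to0$, with $h$ fixed.

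At the even sites define
$$\bar u(x)=\Big(1-\frac\theta2\Big)u(x)+\frac\theta4\big(u(x-h)+u(x+h)\big)\in[0,1].$$
Then $F^\theta(u)=F_{2h}(\bar u)$ and $|\bar u-u|\le\theta$. The migration part of the drift of $\bar u_t(x)$ is exactly
$$\frac{u_t(x+2h)-2u_t(x)+u_t(x-2h)}{8h^2}.$$
Hence the drift and the covariance of $\bar u_t$ differ by at most $C_h\theta$ from those of the model of mesh $2h$, evaluated at $\bar u_t$. Itô's formula for the Kolmogorov function of that model gives $|\mathcal E(\theta)-\mathcal E_{2h}|\le C_h\theta$.

**Step 2: identification of the limit.** Let $\theta=1$ and let $u$ be a weak solution of (2.1). As $a$ and $b$ are bounded, the mild equation gives $\mathbb E|u_t(x)-u_t(y)|^2\le C|x-y|$.

Let $\chi_x$ be the hat function of height one with support $[x-h,x+h]$, and set $\bar u_t(x)=h^{-1}\int u_t\chi_x\in[0,1]$. We test (2.1) against $\chi_x$, which is allowed because $u$ is continuous. The process $\bar u_t(x)$ has drift $Au_t(x)+h^{-1}\int b(u_t)\chi_x$, where $A$ acts on the values of $u_t$ at the sites. The covariation rate of $\bar u_t(x)$ and $\bar u_t(z)$ is $h^{-2}\int a(u_t)\chi_x\chi_z$. Using $\sum_z\chi_z=1$, we find that the drift of $U_t(\bar u_t)$ is
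$$\begin{aligned}\langle Av_t,u_t-\bar u_t\rangle&+\sum_xv_t(x)\int\big(b(u_t(y))-b(\bar u_t(x))\big)\chi_x(y)\,dy\\&+\frac12\sum_{x,z}\int\big(w_t(x,z)a(u_t(y))-w_t(x,x)a(\bar u_t(x))\big)\chi_x(y)\chi_z(y)\,dy.\end{aligned}$$
By Lemma 3.3, $Av_t\lesssim1$ and $w_t(x,x\pm h)-w_t(x,x)\lesssim h$. So the expectation of this drift is $O(\sqrt h)$. We also have $|\bar u_0-u_0|\le Ch^2$ and $|F_h(\bar u_T)-F(u_T)|\le Ch^2$. We conclude that
$$\mathbb E[F(u_T)]-\mathcal E_h\lesssim\sqrt h.\tag{4.8}$$

**Step 3: conclusion.** For general $a$, the function $a+\eta\phi$ satisfies (3.4) for every $\eta\in(0,1)$. Let $U^\eta$ and $\mathcal E_h^\eta$ be the corresponding objects. We apply Itô's formula to $U^\eta$ along the solutions of (2.2) and (2.1) with coefficient $a$. Since $|w|\le C$, the change of coefficient produces an extra term bounded by $C\eta$. Hence
$$|\mathcal E_h-\mathcal E^\eta_h|\le C\eta,\qquad\mathbb E[F(u_T)]-\mathcal E^\eta_h\lesssim\sqrt h+\eta .$$
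Letting $\eta\to0$, we obtain (4.7) and (4.8) for $a$. By (4.8), $\mathcal E_{h/2^k}\to\mathbb E[F(u_T)]$ as $k\to\infty$. The theorem follows by summing (4.7) over the meshes $h/2^k$, $k\ge1$. $\square$

## 5 The biased voter model

In this section $\theta=1$, $a=\gamma_M\phi$ and $b=\beta_M\phi$. The coefficients are quadratic, satisfy (3.4), and have $C^4$ norms bounded in terms of $\beta$ and $c_0$.

Let $\hat u(x)=u(x)+h^2Au(x)$ be the mean of $u$ over the two neighbours of $x$. When $\xi=u$, the coordinate $\xi(x)$ jumps by $\pm1/M$ at the rates
$$q^+=M(h^{-2}+\beta)(1-u)\hat u,\qquad q^-=Mh^{-2}u(1-\hat u).$$
We denote by $\mathcal G$ the generator of $\xi$. The first two local moments are
$$\begin{aligned}\mu&=\frac{q^+-q^-}M=Au+\beta\phi(u)+\beta h^2(1-u)Au,\\ \nu&=\frac{q^++q^-}{M^2}=\frac{2\phi(u)}{Mh^2}+\frac{\phi'(u)Au}M+O\Big(\frac1M\Big).\end{aligned}\tag{5.1}$$
In particular $\mu-Au=O(1)$ and $\nu\le C/h$.

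The terms of (5.1) which contain $Au$ are too large to be neglected. We will write them as time derivatives, and the following lemma shows that they can then be discarded.

**Lemma 5.1.** *For every quadratic polynomial $\psi$ with bounded coefficients and every site $x$,*
$$\int_0^T\mathbb E\big[\big(W_t(x)\,\mathcal G\psi(u(x))\big)(\xi_t)\big]dt\lesssim1.$$

*Proof.* We apply Dynkin's formula to the bounded function $W_t(x)\psi(u(x))$. By Proposition 3.2(3), the first and second partial derivatives of $W_t(x)$ in $u(z)$ are bounded by $Ch$ and $Ch^2$. The term due to the simultaneous jumps of the two factors is therefore at most
$$C\cdot\frac M{h^2}\cdot\frac hM\cdot\frac1M\le C.$$
Taylor's formula and (5.1) also give $(\mathcal G-\mathcal L)W_t(x)=O(1)$. So it is enough to prove that
$$(\partial_t+\mathcal L)W_t(x)\lesssim\kappa(T-t).\tag{5.2}$$

For $W=v$ this follows from (3.8) and Lemma 3.3. For $W=w$, we apply $A_x+A_y$ to (3.9) with $\tau=T-t$, and then set $y=x$. On the uniform lattice $\dot G=\nabla^2G/(2h^2)$ and $\kappa\le C/r$. Hence
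$$|\dot G_\sigma(x,\cdot)|_{x,\sigma}\lesssim r(\sigma)^{-2},\qquad\big|\partial_\sigma\big(G_\sigma(x,\cdot)^2\big)\big|_{x,\sigma}\lesssim r(\sigma)^{-3}.$$
The terminal term and the term containing $N$ are thus $O(1)$. Moreover $R(x)=-2\beta_Mv(x)-\gamma_Mw(x,x)$, so Lemma 3.3 gives $P_\sigma R_{t+\sigma}(z)=R_t(x)+O(r(\sigma)+|x-z|)$. We obtain
$$\begin{aligned}\big((A_x+A_y)w_t\big)(x,x)&=R_t(x)\int_0^{T-t}\partial_\sigma\big(G_{2\sigma}(x,x)\big)d\sigma+O(1)\\&=R_t(x)\big(G_{2(T-t)}(x,x)-h^{-1}\big)+O(1).\end{aligned}$$
The term $-R_t(x)/h$ cancels $\delta R$ in (3.8), and (5.2) follows. $\square$

*Proof of Theorem 2.2.* Let $\omega(u)=u-u^2/2$. For quadratic $\psi$ we have $\mathcal G\psi(u(x))=\psi'\mu+\frac12\psi''\nu$. Therefore
$$\phi'(u)Au=\mathcal G\phi+\nu+O(1),\qquad(1-u)Au=\mathcal G\omega+\tfrac12\nu+O(1).$$
Inserting the first relation in (5.1), we get $(M-1)\nu=2h^{-2}\phi+\mathcal G\phi+O(1)$. Since $1/(M-1)=h\gamma_M/2$, this means
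$$h\nu=\gamma_M\phi+\tfrac12\gamma_Mh^2\,\mathcal G\phi+O(h^2).$$
The second relation then gives
$$\mu=Au+\beta_M\phi+h^2\mathcal G\psi_1+O(h^2),\qquad\psi_1=\beta\omega+\tfrac14\beta\gamma_Mh\phi.$$

We now expand $\mathcal GU_t$ by Taylor's formula. By Proposition 3.2(3), the third order remainder is at most $Ch^{-1}\cdot Mh^{-2}\cdot(h/M)^3\le Ch^2$. With $\psi_2=\gamma_M\phi/4$, we find
$$\begin{aligned}(\partial_t+\mathcal G)U_t&=h\sum_x\Big[v_t(x)\big(\mu-Au-b(u)\big)(x)+\tfrac12w_t(x,x)\big(h\nu-a(u)\big)(x)\Big]+O(h^2)\\&=h^3\sum_x\Big[v_t(x)\,\mathcal G\psi_1(u(x))+w_t(x,x)\,\mathcal G\psi_2(u(x))\Big]+O(h^2).\end{aligned}$$
By Lemma 5.1, $\mathbb E[F_h(\xi_T)]-\mathbb E[U_0(\xi_0)]\lesssim h^2$.

The variables $\xi_0(x)$ are independent, with mean $u_0(x)$ and variance at most $1/M$. Replacing them by their means one at a time, we get $|\mathbb E[U_0(\xi_0)]-U_0(u_0)|\le Ch/M\le Ch^2$. Since $U_0(u_0)=\mathcal E_h$, Theorem 2.1 concludes the proof. $\square$

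*Proof of Corollary 2.3.* We have $\gamma_M-\gamma=\gamma/(M-1)$ and $\beta_M-\beta=\beta/(M-1)$. By Itô's formula and the bound $|v|+|w|\le C$, the quantity $\mathcal E_h$ is locally Lipschitz continuous in the two parameters, uniformly in $h$. By Theorem 2.1 the same is true of $\mathbb E[F(u_T)]$. The upper bound now follows from Theorem 2.2.

For the lower bound take $\beta=0$, $u_0=1/2$ and $F(u)=(\int u)^2$. The two-particle duality of [20] gives
$$\mathbb E[F(u_T)]=\tfrac12-\tfrac14\mathbb E\big[e^{-\gamma\ell_T}\big],$$
where $\ell$ is the collision local time of two independent stationary Brownian motions on $\mathbb T$. This function of $\gamma$ has a strictly positive derivative. By Theorem 2.2, the error is then asymptotic to a positive constant times $1/M$. $\square$

## 6 Appendix: proof of Lemma 3.1

The operator $A$ generates a nearest neighbour walk which leaves $x$ at rate $1/(hm_x)$. We call a site *heavy* if $m_x\ge h$ and *light* otherwise. The neighbours of a light site are heavy.

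**Step 1: the tails.** Lift the walk to $h\mathbb Z$. Let $\varphi(x)=e^{\pm x/r}$ at the even sites, and interpolate linearly at the odd ones. Then $A\varphi=0$ at the odd sites. At the even sites $\nabla^2\varphi=(\cosh(2h/r)-1)\varphi$, so $A\varphi\le Cr^{-2}\varphi$. Hence $G_t\varphi\le e^{Ct/r^2}\varphi\le C\varphi$, which proves the first bound in point 1.

**Step 2: the case $t\ge h^2$.** Compare $\varphi(x)$ with its mean over an arc of length of order $r$. The Cauchy–Schwarz inequality gives
$$\max\varphi^2\le C\big(r^{-1}\langle\varphi,\varphi\rangle+r\langle-A\varphi,\varphi\rangle\big).$$
By the spectral theorem, $A^kG_{t/2}$ maps $L^2(m)$ to $L^\infty$ with norm at most $Ct^{-k}r^{-1/2}$. By duality, $|\partial_t^kG_t(x,y)|\le Ct^{-k}/r$ for $k\le2$.

Next, $\nabla^2G_t=2hm_x\dot G_t$. For every integer $l\ge1$ we also have $\max|\nabla\varphi|\le2l^{-1}\max|\varphi|+l\max|\nabla^2\varphi|$. Taking $l=\lceil r/h\rceil$, we obtain
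$$|\nabla^j\partial_t^kG_t(x,y)|\le C(h/r)^jt^{-k}r^{-1},\qquad j\le2,\ k\le1.$$
This proves the pointwise bounds.

For the norm $|\cdot|_{x,t}$, we use the last inequality on $\{|x-y|\le20r\Lambda\}$, losing a factor $C\Lambda^2$. To treat the complement, note that $\nabla^j\partial_t^kG_t(x,\cdot)$ is a combination of the kernels $G_t(x',\cdot)$, $|x'-x|\le2h$, with coefficients at most $C/(\theta h^2)$. By Step 1 the complement contributes at most $Ce^{-10\Lambda}/(\theta h^2)\le Ch^2$, which is enough.

**Step 3: the case $t<h^2$.** Here $r\le2h$, so it suffices to consider $j=0$. If $x$ is heavy, then $G_t(x,y)\le1/m_x\le1/h$ by symmetry. If $x$ is light, conditioning on the first jump gives $0\le G_t(x,y)-e^{-t/(hm_x)}\delta(x,y)\le1/h$. This proves the pointwise bounds, and the norm bound for $k=0$ is in Step 1.

For $k=1$ and $x$ heavy, the heat equation gives $|\dot G_t(x,\cdot)|_{x,t}\le Ch^{-2}\le C/t$. For $x$ light, set $\varepsilon=\theta h^2$. Then
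$$\varepsilon\,\partial_t\dot G_t(x,\cdot)=\tfrac12\big(\dot G_t(x-h,\cdot)+\dot G_t(x+h,\cdot)\big)-\dot G_t(x,\cdot).$$
Solving this linear equation, we get $|\dot G_t(x,\cdot)|_{x,t}\le C(\varepsilon^{-1}e^{-t/\varepsilon}+h^{-2})\le C/t$.

**Step 4: the diagonal.** The masses are invariant under the reflection about any site, and $G_s$ is symmetric. Hence $G_s(x,x\pm h)=G_s(0,h)$ for all $x$, and the heat equation on the diagonal becomes
$$G_s(x,x)=G_s(0,h)-hm_x\dot G_s(x,x).$$
Integrating and using $G_0(x,x)=1/m_x$, we obtain
$$\int_0^{2t}G_s(x,x)\,ds=\int_0^{2t}G_s(0,h)\,ds+h-hm_xG_{2t}(x,x).$$
In both identities only the last term depends on $x$. Finally, $G_{2t}(x,x)\le C\kappa(t)$ and $\dot G_{2t}(x,x)=\langle\dot G_t(x,\cdot),G_t(x,\cdot)\rangle\lesssim\kappa(t)/t$. This proves point 3. $\square$
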